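# Macdonald eigenvectors of the q-deformed Haldane–Shastry chain from the Pauli principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamers, Pasquier and Serban expressed the pseudo highest-weight eigenvectors of the $q$-deformed Haldane–Shastry chain through Macdonald polynomials with parameters $(q^2,q^4)$. We give a short proof of their theorem. Division by the $q$-Vandermonde polynomial turns the particles into fermions, and a bound on the degree then forces those with spin up to fill every available level. This Fermi sea has no room for another particle, which is the highest-weight property. It cannot be excited either, so it affects the other particles only by rescaling a parameter, which produces the Macdonald polynomial. The Drinfeld polynomial and the eigenvalues of all Hamiltonians are read off from one monomial.

## 1. Overview and main results

The $q$-deformed Haldane–Shastry chain [BGHP93, Ugl95, Lam18] is a long-range spin chain with commuting Hamiltonians, quantum-loop symmetry and, by [LPS22], eigenvectors in closed form. In §1.1 we introduce these three features and state the theorem. In §1.2 we explain the proof and its relation to earlier work.

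Throughout, $N\ge2$ and $q\in\mathbb C^\times$ is not a root of unity. We write $e_r$ for the elementary symmetric polynomials and set
$$t=q^2,\qquad \omega=e^{2\pi i/N},\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad y_j=q^{N+1-2j}.$$

### 1.1. The spin chain

The space $\mathcal H=(\mathbb C^2)^{\otimes N}$ has a basis $|I\rangle\!\rangle$, where $I\subseteq\{1,\dots,N\}$ lists the sites with spin $\downarrow$. Let $\mathcal H_M$ be the sector with $\#I=M$. The sites carry coordinates $z_j$. The operator $s_i$ exchanges $z_i$ and $z_{i+1}$, and $\operatorname{ev}$ sets $z_j=\omega^j$.

Let $T^{\rm sp}$ act by $q$ on $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$, and by
$$T^{\rm sp}|{\downarrow\uparrow}\rangle=|{\uparrow\downarrow}\rangle,\qquad T^{\rm sp}|{\uparrow\downarrow}\rangle=|{\downarrow\uparrow}\rangle+(q-q^{-1})|{\uparrow\downarrow}\rangle.$$
Write $T_i^{\rm sp}$ for its action on sites $i,i+1$. Put
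$$f(u)=\frac{u-1}{qu-q^{-1}},\qquad a_{ij}=\frac{1}{f(z_i/z_j)},$$
$$\check R(u)=1+f(u)(T^{\rm sp}-q),\qquad T_i=q+a_{i,i+1}(s_i-1).$$
Both $T_i^{\rm sp}$ and $T_i$ represent the Hecke algebra. By the Yang–Baxter equation and $\check R(u)\check R(1/u)=1$, the operators $\sigma_i=s_i\check R_{i,i+1}(z_i/z_{i+1})$ generate an action $w\mapsto\sigma_w$ of $\mathfrak S_N$.

**Definition.** A vector $v\in\mathcal H\otimes\mathbb C[z_1,\dots,z_N]$ is *physical* if $T_iv=T_i^{\rm sp}v$ for all $i$. In sector $M$, its *simple component* is the coefficient of $|1,\dots,M\rangle\!\rangle$.

Since $T_i^{\rm sp}-T_i=a_{i,i+1}s_i(\sigma_i-1)$, a vector is physical exactly when it is $\sigma$-invariant.

#### 1.1.1. Abelian symmetries

Let $\hat p_J$ multiply the $z_j$ with $j\in J$ by a parameter $p$. For $J_0=\{1,\dots,r\}$ and $J=w(J_0)$, define
$$S_J\,\hat p_J=\sigma_w\,\hat p_{J_0}\,\sigma_w^{-1},\qquad a_J=\prod_{j\in J,\,k\notin J}a_{jk}.$$
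The matrix $S_J$ is a product of $R$-matrices. It does not depend on the choice of $w$, and it equals $1$ at $p=1$. The spin-Macdonald operators are $\sum_{\#J=r}a_JS_J\hat p_J$. Freezing them gives the Hamiltonians of [LPS22, §1.3.4],
$$H_r=\frac1{q-q^{-1}}\operatorname{ev}\sum_{\#J=r}a_J\,\partial_pS_J\big|_{p=1},\qquad 1\le r<N. \tag{1.1}$$
Expanded by the Leibniz rule, $H_1$ and $H_{N-1}$ are the two chiral pairwise Hamiltonians. The $q$-translation operator is
$$G=\operatorname{ev}\,\check R_{N-1,N}(z_1/z_N)\cdots\check R_{12}(z_1/z_2).$$

#### 1.1.2. Nonabelian symmetries

The $Y$-operators are
$$Y_i=T_i\cdots T_{N-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad \pi=s_{N-1}\cdots s_1\,\hat p_1. \tag{1.2}$$
Let $R(u)$ be $\check R(u)$ followed by the flip of the two factors. With an auxiliary copy of $\mathbb C^2$ labelled $0$, set
$$L(u;Y)=R_{0N}(uY_N)\cdots R_{01}(uY_1)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}_0. \tag{1.3}$$
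The quantum-loop algebra $\widehat{\mathfrak U}=U_q(L\mathfrak{gl}_2)$ acts on $\mathcal H$ through the monodromy matrix $L(u)$ given by
$$L(u)\operatorname{ev}v=\operatorname{ev}L(u;Y)|_{p=1}\,v\qquad(v\text{ physical}).$$
We check in §3.1.3 that this is well defined.

A nonzero vector has *pseudo highest weight* with *Drinfeld polynomial* $P$ if it is killed by $C(u)$ and is an eigenvector of $A(u)$ and $D(u)$, with eigenvalues obeying
$$\alpha(u)/\delta(u)=q^{-\deg P}P(tu)/P(u).$$

#### 1.1.3. Explicit eigenvectors

A *motif* of length $M$ is a sequence $\mu=(\mu_1,\dots,\mu_M)$ in $\{1,\dots,N-1\}$ with $\mu_{m+1}\ge\mu_m+2$. It determines the partition $\nu_m=\mu_{M+1-m}-2(M-m)$. Using the Macdonald polynomial $P_\nu$, define
$$\Psi_\nu=\prod_{m<m'}^M(qz_m-q^{-1}z_{m'})(q^{-1}z_m-qz_{m'})\;P_\nu(z_1,\dots,z_M;t,t^2),$$
$$|\mu\rangle=\sum_{\#I=M}\operatorname{ev}(T_I\Psi_\nu)\,|I\rangle\!\rangle,\qquad T_I=(T_{i_1-1}\cdots T_1)\cdots(T_{i_M-1}\cdots T_M), \tag{1.4}$$
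where $I=\{i_1<\dots<i_M\}$.

**Theorem 1.1** ([LPS22], with the spectrum from [Ugl95]). *Let $\mu$ be a motif of length $M$.*

**i.** *The vector $|\mu\rangle$ is nonzero. It satisfies $G|\mu\rangle=\omega^{\mu_1+\dots+\mu_M}|\mu\rangle$ and*
$$H_r|\mu\rangle=\sum_{m=1}^M\varepsilon_r(\mu_m)\,|\mu\rangle,\qquad \varepsilon_r(k)=\frac1{q-q^{-1}}\sum_{j=1}^k\Big(y_j\frac{\partial e_r}{\partial y_j}(y)-\frac rN\,e_r(y)\Big). \tag{1.5}$$

**ii.** *It has pseudo highest weight, with Drinfeld polynomial*
$$P^\mu(u)=\prod_{\substack{1\le j\le N\\ j\notin\mu\cup(\mu+1)}}(1-y_ju).$$

**iii.** *The modules $\mathcal H^\mu=\widehat{\mathfrak U}|\mu\rangle$ are irreducible and are exactly the joint eigenspaces of the $H_r$. Moreover $\mathcal H=\bigoplus_\mu\mathcal H^\mu$ and $\mathcal H^\mu\cap\mathcal H_M=\mathbb C|\mu\rangle$.*

**Remark.** The identities $y_j\,\partial e_r/\partial y_j=\sum_{s=1}^r(-1)^{s-1}e_{r-s}(y)\,y_j^s$ and $\sum_{j\le k}y_j^s=q^{s(N-k)}[sk]/[s]$ turn (1.5) into the dispersion relations of [LPS22]. There the energies and the eigenvectors are derived separately, and their matching is checked numerically and in limits (§1.2.3, Remark vi). Here they come from the same argument.

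### 1.2. Plan of proof: fermions and freezing

A bar will denote the substitution $q\mapsto q^{-1}$. Define
$$\Delta=\prod_{i<j}^N(qz_i-q^{-1}z_j),\qquad Y_i^{\rm F}=\Delta\,\bar Y_i\,\Delta^{-1}.$$
We call the model built from the $Y_i^{\rm F}$ *fermionic*. It freezes to the same spin chain, and it has the advantage that the required eigenvectors are explicit before freezing.

Fix $M<N$ and put $n=N-M$. Let $\Delta_\downarrow$ and $\Delta_\uparrow$ be the analogues of $\Delta$ in $z_\downarrow=(z_1,\dots,z_M)$ and $z_\uparrow=(z_{M+1},\dots,z_N)$. A superscript ${<}n$ on a polynomial ring means degree less than $n$ in each variable.

Under this bound, $n$ fermions of spin $\uparrow$ have only one state, $\bar\Delta_\uparrow$, and $n+1$ of them have none. The second fact gives the highest-weight property. The first gives the following.

**Theorem 1.2.** *Let $\bar Y_m^{(M)}$ be the operators $\bar Y_m$ in the $M$ variables $z_\downarrow$, with $p$ replaced by $p/t$. For $m\le M$ and $g\in\mathbb C[z_\downarrow]^{<n}$,*
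$$\bar Y_m\,(\bar\Delta_\uparrow\,g)=q^{n-2}\,\bar\Delta_\uparrow\,\bar Y_m^{(M)}g.$$

To our knowledge, the only earlier derivation of (1.4) for generic $q$ is that of [LPS22]. It computes the operators $Y_m|_{p=1}$ explicitly, recognises Lagrange interpolation kernels in them after evaluation, and commutes a $q$-Vandermonde factor through the result. A second computation, with the Chevalley generators, gives the highest-weight property. The degree bound replaces both computations.

Several of the ideas have earlier sources. Lamers and Serban [LS24] obtained the isotropic wave functions by freezing fermions in a wedge basis, and suggested extending this by means of $q$-wedges. We follow their choice of fermions but need no wedges. The fermionic quantum-loop modules were studied in [TU98]. The rigidity of a filled sea was used in [KK95]. The accompanying parameter shift is due to Baker and Forrester [BF97] for Jack polynomials, with a Macdonald version in [BDF00]; see also [Bar10]. Theorem 1.2 is an operator form of that shift, which we prove directly. Our contribution is to deduce all of Theorem 1.1 from this mechanism.

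### 1.3. Outline

In §2 we list the standard facts that we use. In §§3.1.1–3.1.3 we set up the fermionic model by the usual arguments of [BGHP93, JKKMP95, LPS22], included so that no result of [LPS22] is assumed. The heart of the proof is §3.1.4. In §3.2 we freeze and conclude.

## 2. Algebraic setup

### 2.1. Polynomial side

**Affine Hecke algebra** [BGHP93, Mac03]. The $Y_i$ commute, and
$$\pi T_{i+1}=T_i\pi,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1},\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1). \tag{2.1}$$
If $\phi$ is a polynomial in the $Y_j$, and $\phi'$ is obtained from it by exchanging $Y_i$ and $Y_{i+1}$, these relations imply
$$T_i\phi-\phi'T_i=(q-q^{-1})\frac{\phi-\phi'}{1-Y_{i+1}/Y_i}. \tag{2.2}$$
In particular $e_r(Y)$ commutes with every $T_i$. The operators $T_i^{\pm1}$ and $\pi$ preserve the total degree and each space $\mathbb C[z]^{<n}$.

Directly from the formula for $T_i$,
$$T_i\,\Delta=-\Delta\,\bar T_i. \tag{2.3}$$
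Hence $T_i$ and $Y_i^{\rm F}$ also represent the affine Hecke algebra, on $\Delta\,\mathbb C[z]$, and obey (2.2).

**Triangularity** [BGHP93, Mac03]. For $\eta\in\mathbb Z^N$ let $\eta^+$ be its decreasing rearrangement. Order sequences of equal sum by their partial sums. Call $z^\zeta$ *lower* than $z^\eta$ if $\zeta^+<\eta^+$, or if $\zeta^+=\eta^+$ and $\zeta<\eta$. Then
$$\bar Y_i\,z^\eta=p^{\eta_i}y_{\rho_i}z^\eta+\text{lower},\qquad \rho_i=\#\{j:\eta_j<\eta_i\}+\#\{j\ge i:\eta_j=\eta_i\}. \tag{2.4}$$
So if an eigenfunction has *leading exponent* $\eta$, meaning that all its other monomials are lower, its eigenvalue can be read off from $\eta$.

The leading exponent of $\bar\Delta$ is $(N-1,\dots,0)$. If a polynomial in $z_\downarrow$ and one in $z_\uparrow$ have weakly decreasing leading exponents, the leading exponent of their product is the concatenation.

**Macdonald polynomials** [Mac95, VI.4 and VI.7]. The $P_\kappa(z_\downarrow;Q,\tau)$ form a basis of the symmetric polynomials, unitriangular with respect to the monomial symmetric polynomials. They are eigenfunctions of the operators
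$$\sum_{\#J=r}\ \prod_{j\in J,\,k\notin J}\frac{\tau z_j-z_k}{z_j-z_k}\ \hat Q_J, \tag{2.5}$$
where $\hat Q_J$ is $\hat p_J$ at $p=Q$. They are invariant under $(Q,\tau)\mapsto(Q^{-1},\tau^{-1})$, and $P_{\kappa+(1^M)}=z_1\cdots z_MP_\kappa$. Their denominators are products of factors $1-Q^a\tau^b$ with $a,b\ge0$ not both zero.

### 2.2. Spin side

We need two facts about $\widehat{\mathfrak U}$; see [CP91], and [JKKMP95] for the formulation with monodromy matrices.

**Quantum determinant.** For commuting $Y_i$, the matrix (1.3) obeys the $RLL$-relations defining $\widehat{\mathfrak U}$, and
$$A(tu)D(u)-q\,B(tu)C(u)=\prod_{i=1}^Nf(uY_i). \tag{2.6}$$

**Highest-weight modules.** Suppose that a finite-dimensional module is generated by a pseudo highest-weight vector with Drinfeld polynomial $P$. Then this vector spans the top weight space, and the module has a unique irreducible quotient. If the zeros of $P$ are simple and split into maximal strings $\{x,tx,t^2x,\dots\}$ of lengths $n_i$, the quotient has dimension $\prod_i(n_i+1)$.

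## 3. Derivations

### 3.1. Fermionic spin-Ruijsenaars model

#### 3.1.1. Physical space

**Lemma 3.1.** **i.** *The physical vectors in sector $M$ are the vectors $v=\sum_I(T_IF)|I\rangle\!\rangle$, where $F$ is symmetric in $z_\downarrow$ and in $z_\uparrow$.*

**ii.** *Let $x\in(\mathbb C^\times)^N$ satisfy $x_i\ne x_j$ and $x_i\ne tx_j$ for $i\ne j$. Then $v(x)=0$ if and only if $F$ vanishes on the orbit $\mathfrak S_Nx$, in which case so does $v$. Every vector of $\mathcal H_M$ equals $v(x)$ for some symmetric $F\in\mathbb C[z_\downarrow]$.*

*Proof.* i. The matrix $T^{\rm sp}$ is symmetric. Hence $\sum_Iv_I|I\rangle\!\rangle$ is physical exactly when $|I\rangle\!\rangle\mapsto v_I$ is a map of Hecke modules. We have $|I\rangle\!\rangle=T_I^{\rm sp}|1,\dots,M\rangle\!\rangle$, and $T_i^{\rm sp}$ acts on $|1,\dots,M\rangle\!\rangle$ by $q$ for $i\ne M$. By dimension, $\mathcal H_M$ is the module induced from this character. Module maps therefore correspond to polynomials $F$ with $T_iF=qF$, that is $s_iF=F$, for $i\ne M$.

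ii. The coefficients of $T_i$ and $\check R(z_i/z_{i+1})$ are regular on the orbit. If $F$ vanishes there, so does each $T_IF$. Conversely, the relation $s_iv=\check R_{i,i+1}(z_i/z_{i+1})v$ spreads a zero of $v$ over the orbit. Symmetric polynomials in $z_\downarrow$ take arbitrary values on the $\binom NM$ subsets of coordinates of $x$, so on them $F\mapsto v(x)$ has rank $\binom NM$. ∎

Let $\mathcal F$ and $\mathcal F^{<n}$ be the spaces of physical vectors with components in $\Delta\,\mathbb C[z]$ and $\Delta\,\mathbb C[z]^{<n}$, respectively. By (2.3), membership can be tested on simple components. Since $\Delta\bar\Delta$ is symmetric and $\operatorname{ev}\Delta\bar\Delta\ne0$, Lemma 3.1 gives $\operatorname{ev}\mathcal F=\mathcal H$.

#### 3.1.2. Abelian symmetries

The operators $D_r^{\rm F}=e_r(Y^{\rm F})$ commute with $T_i$ and $T_i^{\rm sp}$. They therefore preserve $\mathcal F$ and $\mathcal F^{<n}$.

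**Lemma 3.2.** *On $\mathcal F$ we have $D_r^{\rm F}=\sum_{\#J=r}b_JS_J\hat p_J$, where*
$$b_{J_0}=\frac{\Delta}{\hat p_{J_0}(\Delta)}\prod_{j\le r<k}a_{kj},\qquad b_{w(J_0)}=w(b_{J_0}).$$

*Proof.* For $i_1<\dots<i_r$ we have
$$\bar Y_{i_1}\cdots\bar Y_{i_r}=(\bar T_{i_r}\cdots\bar T_{N-1})\cdots(\bar T_{i_1}\cdots\bar T_{N-r})\,\pi^r\,h,$$
where $h$ is a product of inverse Hecke generators. For the indices $1,\dots,r$ this holds with $h=1$, by induction on $r$ from (1.2) and $\pi\bar T_{i+1}=\bar T_i\pi$. Raising an index by (2.1) then removes one generator on the left and appends an inverse on the right.

Expand each $\bar T_i$ and move the permutations to the right. Every term has the form $c(z)\,\hat p_J\,w$ with $\#J=r$. The factor $\pi^r$ contributes the shifts of the last $r$ variables, and carrying these to $J_0$ takes $r(N-r)$ simple transpositions. Only $r(N-r)-\sum_m(i_m-m)$ are available to its left. So $J=J_0$ occurs just once, when $i_m=m$ and the transposition is chosen in every factor. Since $\bar a_{jk}=a_{kj}$, this term is $\prod_{j\le r<k}a_{kj}\,\hat p_{J_0}$.

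Now conjugate by $\Delta$. On physical vectors each permutation acts as a matrix. Thus $D_r^{\rm F}$ agrees on $\mathcal F$ with an operator $O=\sum_JO_J\hat p_J$, where the $O_J$ are rational matrices and $O_{J_0}=b_{J_0}$.

Such an operator is determined by its action on $\mathcal F$. Indeed, for $p\ne1$ and generic $x$, the shifted points $\hat p_Jx$ lie in different $\mathfrak S_N$-orbits. Multiplying by symmetric polynomials isolates each $J$, and Lemma 3.1(ii) supplies arbitrary values at that point. As $O$ and $\sigma_wO\sigma_w^{-1}$ agree on $\mathcal F$, they are equal. This gives $O_J=b_JS_J$. The case $p=1$ follows by continuity. ∎

#### 3.1.3. Nonabelian symmetries

**Lemma 3.3.** *The entries of $L(u;Y)$ preserve physical vectors, and $A(u)$ acts on the simple component in sector $M$ by $\prod_{m\le M}f(uY_m)$. The same holds for $L(u;Y^{\rm F})$ on $\mathcal F$.*

*Proof.* Let $L'$ be $L$ with $Y_i$ and $Y_{i+1}$ exchanged, and put $x=Y_{i+1}/Y_i$. As an identity in commuting variables, the Yang–Baxter equation gives $\check R_{i,i+1}(x)L=L'\check R_{i,i+1}(x)$. Since $\check R(x)$ is proportional to $T^{\rm sp}-(q-q^{-1})/(1-x)$, this is (2.2) for $\phi=L$ with $T_i^{\rm sp}$ in place of $T_i$. Subtracting the two relations gives
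$$(T_i-T_i^{\rm sp})\,L=L'\,(T_i-T_i^{\rm sp}),$$
which proves the first claim.

For the second, apply (1.3) to the covector $\langle{\uparrow_0}\,{\downarrow^M}\,{\uparrow^{n}}|$. The factors $R_{0j}$ with $j>M$ act trivially. If the auxiliary spin turns down at a site $m\le M$, it stays down and does not contribute to $A(u)$. Otherwise each such site contributes $f(uY_m)$. ∎

Let $\Omega$ be the $\mathfrak S_N$-orbit of $(\omega,\omega^2,\dots,\omega^N)$. At $p=1$ the $Y_i$ act on functions on $\Omega$, and by Lemma 3.1(ii) the vector $\operatorname{ev}v$ determines $v|_\Omega$. So $L(u)$ is well defined on $\mathcal H$.

#### 3.1.4. Explicit eigenvectors

**Lemma 3.4** (Pauli principle). *Let $g$ be a polynomial such that $\Delta g$ is symmetric in a block of consecutive variables. Then $g$ is divisible by the product $\bar\Delta$ over that block, and the quotient is symmetric in the block.*

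*Proof.* For $i<j$ in the block, $\Delta g$ is divisible by $qz_i-q^{-1}z_j$, and hence by symmetry also by $q^{-1}z_i-qz_j$. The latter is prime to $\Delta$ because $q^4\ne1$, so it divides $g$. Finally, $\Delta$ times the block's $\bar\Delta$ is symmetric in the block. ∎

*Proof of Theorem 1.2.* Split (1.2) as
$$\bar Y_m=\bar T_m\cdots\bar T_{M-1}\;X\;s_{M-1}\cdots s_1\hat p_1\,\bar T_1^{-1}\cdots\bar T_{m-1}^{-1},\qquad X=\bar T_M\cdots\bar T_{N-1}\,s_{N-1}\cdots s_M.$$
The factors other than $X$ involve only $z_\downarrow$ and preserve the degree bound. So it suffices to show that $X$ rescales $z_M$ by $1/t$, in the sense that
$$X\,z_M^k\bar\Delta_\uparrow=q^{n-2}\,t^{-k}\,z_M^k\bar\Delta_\uparrow,\qquad0\le k<n. \tag{3.1}$$

The operator $X$ is $\bar Y_1|_{p=1}$ for the $n+1$ variables $z_M,\dots,z_N$, so it commutes with $\bar T_j$ for $j>M$. By (2.3), $\Delta$ times the left-hand side of (3.1) is therefore symmetric in $z_\uparrow$. By Lemma 3.4 the left-hand side is divisible by $\bar\Delta_\uparrow$.

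But $\bar\Delta_\uparrow$ already has the maximal degree $n-1$ in each of its variables. The quotient thus depends on $z_M$ alone, and by homogeneity it is a multiple of $z_M^k$. The leading exponent $(k,n-1,\dots,0)$ has $\rho_1=k+2$. By (2.4) in $n+1$ variables, the multiple is $q^{n+2-2(k+2)}=q^{n-2}t^{-k}$. ∎

For a motif $\mu$ of length $M$, put $\kappa=\nu-(1^M)$. These $\kappa$ run over all partitions with at most $M$ parts and $\kappa_1\le N-2M$. For $p$ near $1$, let $v_\mu$ be the physical vector with simple component
$$F_\mu=\Delta\,\bar\Delta_\downarrow\bar\Delta_\uparrow\;P_\kappa(z_\downarrow;p/t,p/t^2). \tag{3.2}$$
It is regular at $p=1$ because $t$ is not a root of unity.

**Proposition 3.5.** *Put $\lambda_j=j-1-\#\{m:\mu_m<j\}$, and let $A^{\rm F},C^{\rm F}$ denote entries of $L(u;Y^{\rm F})$. For $p$ near $1$,*
$$C^{\rm F}(u)\,v_\mu=0,\qquad A^{\rm F}(u)\,v_\mu=\prod_{m=1}^Mf(u\,p^{\mu_m-m}y_{\mu_m+1})\;v_\mu,$$
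$$D_r^{\rm F}\,v_\mu=e_r(p^{\lambda_1}y_1,\dots,p^{\lambda_N}y_N)\,v_\mu. \tag{3.3}$$

*Proof. Step i. The Fermi sea.* All three operators preserve $\mathcal F^{<n}$. By Lemma 3.4, the simple components in sector $M$ of this space are $\Delta\bar\Delta_\downarrow\bar\Delta_\uparrow P$. The degree bound says that $P$ is a symmetric polynomial in $z_\downarrow$ alone, of degree at most $n-M=N-2M$ in each variable. So the $v_\mu$ of length $M$ form a basis of this sector.

Sector $M-1$ of the same space $\mathcal F^{<n}$ is zero, since $\bar\Delta$ in $n+1$ variables has degree $n$ in each. Hence $C^{\rm F}(u)v_\mu=0$.

*Step ii. Diagonalisation.* Apply Lemma 3.2, with $M$ variables and parameter $Q=p/t$, to the vector $\Delta_\downarrow\bar\Delta_\downarrow P\,|{\uparrow\cdots\uparrow}\rangle$, on which the $S_J$ act trivially. It shows that $\bar\Delta_\downarrow^{-1}e_r(\bar Y^{(M)})\bar\Delta_\downarrow$ acts on symmetric $P$ as a symmetric difference operator. Its coefficient of $\hat Q_{J_0}$ is
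$$\frac{\hat Q_{J_0}(\bar\Delta_\downarrow)}{\bar\Delta_\downarrow}\prod_{j\le r<k\le M}a_{kj}=\text{const}\cdot\prod_{j\le r<k\le M}\frac{(p/t^2)z_j-z_k}{z_j-z_k}.$$
So it is a multiple of (2.5) with $\tau=p/t^2$. This is the familiar shift for antisymmetric Macdonald polynomials [Mac03, §5.8].

By Theorem 1.2, $F_\mu$ is therefore an eigenfunction of all symmetric polynomials in $Y_1^{\rm F},\dots,Y_M^{\rm F}$.

*Step iii. Eigenvalues.* The leading exponent of $F_\mu/\Delta$ is
$$\eta=(\mu_M-M,\dots,\mu_1-1;\ n-1,\dots,1,0).$$
Its entries in increasing order are $\lambda_1,\dots,\lambda_N$, with the value $\mu_m-m$ in places $\mu_m$ and $\mu_m+1$. The entry $\mu_m-m$ of the first block has $\rho=\mu_m+1$.

By (2.4), a symmetric polynomial in $Y_1^{\rm F},\dots,Y_M^{\rm F}$ acts on $F_\mu$ by its value at the numbers $p^{\mu_m-m}y_{\mu_m+1}$. Lemma 3.3 now gives the formula for $A^{\rm F}(u)$.

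For $p$ near $1$ these numbers determine $\mu$. The operator $D_r^{\rm F}$ commutes with the $Y_m^{\rm F}$ and preserves the span of the $F_\mu$, so it is diagonal in this basis. Its eigenvalue (3.3) is again given by (2.4). ∎

### 3.2. Freezing

#### 3.2.1. Spin-chain symmetries

By Lemma 3.2, $D_r^{\rm F}|_{p=1}$ acts on $\mathcal F$ as multiplication by $\sum_Jb_J|_{p=1}$. By (3.3), this function is the constant $e_r(y)$. Write $\dot D_r=\partial_pD_r^{\rm F}|_{p=1}$.

**Proposition 3.6.** *There are constants $\gamma_r$ such that, for every $v\in\mathcal F$ homogeneous of degree $d$,*
$$\operatorname{ev}L(u;Y^{\rm F})|_{p=1}\,v=L(u)\operatorname{ev}v,$$
$$\operatorname{ev}\dot D_rv=\Big((q-q^{-1})H_r+\frac rN\,e_r(y)\,d+\gamma_r\Big)\operatorname{ev}v. \tag{3.4}$$
*Moreover, $H_r$ commutes with $L(u)$.*

*Proof.* On $\Omega$, for fixed $j$, both $z_j/z_k$ and $z_k/z_j$ run over the nontrivial $N$th roots of unity. Thus
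$$\prod_{k\ne j}\frac{a_{kj}}{a_{jk}}=1\quad\text{on }\Omega. \tag{3.5}$$
By (2.3), $Y_i^{\rm F}$ is obtained from $Y_i$ by replacing $\pi$ with $(-1)^{N-1}\Delta\pi\Delta^{-1}$. At $p=1$ this equals $\prod_{k<N}(a_{kN}/a_{Nk})\,\pi$. By (3.5), $Y_i^{\rm F}$ and $Y_i$ then act identically on functions on $\Omega$. This proves the first formula.

Differentiating Lemma 3.2 gives, at $p=1$,
$$\dot D_r=\sum_Jb_J\,\partial_pS_J+\sum_{j=1}^N\Big(\sum_{J\ni j}b_J\Big)z_j\partial_{z_j}+\sum_J\partial_pb_J.$$
Multiplying (3.5) over $j\in J$ shows that $\operatorname{ev}b_J=\operatorname{ev}a_J$, so the first sum evaluates to $(q-q^{-1})H_r$. In the second sum, the $N$ brackets have equal evaluations by cyclic symmetry, and they add up to $r\,e_r(y)$. The third sum evaluates to a scalar $\gamma_r$. This proves (3.4).

Finally, $D_r^{\rm F}$ commutes with $L(u;Y^{\rm F})$ and is scalar at $p=1$. So $\dot D_r$ commutes with $L(u;Y^{\rm F})|_{p=1}$. The latter preserves the degree and $\operatorname{ev}\mathcal F=\mathcal H$, whence $[H_r,L(u)]=0$. ∎

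#### 3.2.2. Explicit spin-chain eigenvectors

*Proof of Theorem 1.1(i).* Take $p=1$. On $\Omega$ the symmetric polynomial $\Delta\bar\Delta$ is a nonzero constant, and so is $\prod_{j=1}^N(q^{-1}z_m-qz_j)=q^{-N}-q^N$. Hence, on $\Omega$ and up to nonzero constants,
$$\Delta\bar\Delta_\downarrow\bar\Delta_\uparrow=\frac{\Delta\bar\Delta}{\prod_{m\le M<j}(q^{-1}z_m-qz_j)}\ \propto\prod_{m,m'\le M}(q^{-1}z_m-qz_{m'})\ \propto\ z_1\cdots z_M\,\Delta_\downarrow\bar\Delta_\downarrow. \tag{3.6}$$
Since $z_1\cdots z_M\,P_\kappa(z_\downarrow;t^{-1},t^{-2})=P_\nu(z_\downarrow;t,t^2)$, we get $F_\mu\propto\Psi_\nu$ on $\Omega$. By Lemma 3.1(ii),
$$\operatorname{ev}v_\mu\propto|\mu\rangle.$$

If this vector were zero, $P_\kappa$ would vanish on $\Omega$. Then $P_\kappa\prod_{m<m'}(z_m-z_{m'})$ would vanish at all $M$-tuples of $N$th roots of unity. This is impossible for a nonzero polynomial of degree less than $N$ in each variable.

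For physical $v$, the product of $R$-matrices in $G$ sends $v(z_1,\dots,z_N)$ to $v(z_2,\dots,z_N,z_1)$. Upon evaluation this multiplies all arguments by $\omega$. As $\Psi_\nu$ is homogeneous of degree $\sum_m\mu_m$, the eigenvalue of $G$ follows.

For the energies, differentiate (3.3) at $p=1$. The terms with $\partial_pv_\mu$ cancel because $D_r^{\rm F}|_{p=1}=e_r(y)$. Put
$$c_j=y_j\frac{\partial e_r}{\partial y_j}(y)-\frac rN\,e_r(y),\qquad\text{so that}\qquad\sum_{j=1}^Nc_j=0.$$
The degree of $v_\mu$ is $\binom N2+\sum_j\lambda_j$. By (3.4), $|\mu\rangle$ is thus an eigenvector of $(q-q^{-1})H_r$ with eigenvalue $\sum_j\lambda_jc_j$ plus a constant independent of $\mu$. Writing $\lambda_j=j-1-M+\#\{m:\mu_m\ge j\}$, this becomes
$$\sum_{m=1}^M\sum_{j=1}^{\mu_m}c_j+\text{const}.$$
The empty motif shows that the constant is zero, since every $S_J$ fixes $|{\uparrow\cdots\uparrow}\rangle$. This is (1.5). ∎

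#### 3.2.3. Pseudo highest weight and completeness

*Proof of Theorem 1.1(ii).* Propositions 3.5 and 3.6 give $C(u)|\mu\rangle=0$ and $\alpha(u)=\prod_mf(uy_{\mu_m+1})$. At $p=1$ the right-hand side of (2.6) acts by $\prod_jf(uy_j)$. The operator $A(tu)$ is invertible for generic $u$, because $A(0)=q^M$ on $\mathcal H_M$. So $|\mu\rangle$ is an eigenvector of $D(u)$, with
$$\delta(u)=\frac{\prod_jf(uy_j)}{\alpha(tu)}=\prod_{j\notin\mu}f(uy_j).$$
Here we used $ty_{k+1}=y_k$. Since $f(u)^{-1}=q^{-1}(1-tu)/(1-u)$, the ratio $\alpha/\delta$ yields $P^\mu$. ∎

*Proof of Theorem 1.1(iii).* By Proposition 3.6, each $H_r$ acts on $\mathcal H^\mu$ by the scalar $E_r$ in (1.5). With $\ell_j=\#\{m:\mu_m\ge j\}$, these scalars satisfy
$$(q-q^{-1})\frac{\sum_{r=1}^{N-1}u^rE_r}{\prod_j(1+uy_j)}=\sum_{j=1}^N\Big(\ell_j-\frac1N\sum_m\mu_m\Big)\frac{uy_j}{1+uy_j}.$$
The $y_j$ are distinct, so the residues determine the differences $\ell_j-\ell_{j+1}$, and hence $\mu$. The sum of the $\mathcal H^\mu$ is therefore direct.

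We finish with the dimension count of [LPS22]. Deleting the pairs $\{\mu_m,\mu_m+1\}$ from $\{1,\dots,N\}$ leaves $M+1$ possibly empty intervals, of lengths $n_0,\dots,n_M$. They give the maximal strings of zeros of $P^\mu$. By §2.2, $\dim\mathcal H^\mu\ge\prod_i(n_i+1)$, and equality implies that $\mathcal H^\mu$ is irreducible.

The product counts the spin words whose patterns $\downarrow\uparrow$ start exactly at the sites $\mu_m$, since each interval must be filled by a word $\uparrow^a\downarrow^b$. These lower bounds thus add up to $2^N$. So all of them are equalities, and $\mathcal H=\bigoplus_\mu\mathcal H^\mu$. Finally, $\mathcal H^\mu\cap\mathcal H_M$ is the top weight space of $\mathcal H^\mu$, which is spanned by $|\mu\rangle$. ∎

**Remarks.** **i.** The on-shell reduction of the $Y$-operators in [LPS22, §3.2.3] also follows. We have $X=x_{M+1}\cdots x_N$, where
$$x_j=q^{-1}+(q^{-1}-q)\frac{z_j}{z_M-z_j}(1-s_{Mj})$$
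and $s_{Mj}$ exchanges $z_M$ and $z_j$. Each $x_j$ preserves $z_M^{-1}\mathbb C[z]$, so the proof of (3.1) also covers $k=-1$. We may therefore apply Theorem 1.2 to $g/(z_1\cdots z_M)$ with $g\in\mathbb C[z_\downarrow]^{<n+1}$. At $p=1$, equations (3.5) and (3.6) turn it into
$$Y_m\Delta_\downarrow g=q^{N-M}\Delta_\downarrow\bar Y_m^{(M)}g\quad\text{on }\Omega.$$

**ii.** If $\nu_1\le N-2M+1$ but $\nu$ has fewer than $M$ nonzero parts, the vector (1.4) does not have pseudo highest weight. Indeed, the non-vanishing argument in §3.2.2 shows that it is linearly independent of the $|\mu\rangle$. By Theorem 1.1, every pseudo highest-weight vector is a multiple of some $|\mu\rangle$.
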